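\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{An explicit Toeplitz counter-example to the polynomial Sarnak conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lian and Shi proved that a Toeplitz sequence of zero entropy can correlate, along the squares, with the M\"obius function up to the level $6/\pi^2-\epsilon$. We give a short proof of this theorem. The sequence is defined by one formula, and its properties follow from the Chinese remainder theorem and a union bound. It is moreover regular, and the correlation holds at all large scales.
\end{abstract}

\section{Introduction}

Let $\mu$ be the M\"obius function: $\mu(n)=(-1)^r$ when $n$ is a product of $r\ge0$ distinct primes, and $\mu(n)=0$ when $n$ is not squarefree. By a \emph{topological dynamical system} $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $X$. Sarnak \cite{Sar} made the following prediction.

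\medskip
\noindent\textbf{Sarnak Conjecture:} \emph{If $(X,T)$ has zero entropy, then for all $f\in C(X)$ and $x\in X$,}
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)f(T^nx)=0 .
\]

Eisner \cite[Conjecture 2.3]{Eis} asked for the same conclusion at polynomial times.

\medskip
\noindent\textbf{Polynomial Sarnak Conjecture:} \emph{If $(X,T)$ is minimal and has zero entropy, then for all $f\in C(X)$, $x\in X$ and polynomials $P:\mathbb N\to\mathbb N_0$,}
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)f(T^{P(n)}x)=0 .
\]

Without minimality this fails for a simple reason, noticed by Frantzikinakis and Lema\'nczyk (see \cite{Eis}): one can write $\mu(n)$ at position $n^2$ and $0$ everywhere else. Lian and Shi \cite[Theorem 1.1]{LS} turned this example into a Toeplitz sequence, and so disproved the conjecture. They modify it inductively along powers of $2$, following \cite{HLSY}. They then control the changes by counting square roots modulo $2^n$, and obtain zero entropy from a mean equicontinuity argument.

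The purpose of this note is to give a simpler proof of their theorem, in the following slightly stronger form.

\begin{thm}\label{main}
For every $\epsilon>0$ there is a regular Toeplitz sequence $\mathbf b\in\{-1,0,1\}^{\mathbb Z}$ such that
\begin{enumerate}
\item the system $(X_{\mathbf b},\sigma)$ has zero entropy;
\item $\displaystyle\liminf_{N\to\infty}\frac1N\sum_{n=1}^N b_{n^2}\,\mu(n)>\frac6{\pi^2}-\epsilon$.
\end{enumerate}
\end{thm}

The statement in \cite{LS} has $\limsup$ in place of $\liminf$ and does not assert regularity. Other weights are treated in Section~\ref{sec:general}. Toeplitz systems are minimal, so the choice $x=\mathbf b$, $f(\mathbf y)=y_0$, $P(n)=n^2$ recovers the following.

\begin{cor}
The polynomial Sarnak conjecture is false.
\end{cor}

This corollary has other proofs. Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR} obtained it, independently of \cite{LS}, from skew products. Pavlov \cite{Pav} showed by block concatenation that a minimal subshift of zero entropy can take arbitrary values on a given set of zero Banach density; see also \cite{KLMPR}. These results do not give Theorem~\ref{main}. In fact, a sequence equal to $\mu(n)$ at every position $n^2$ is never Toeplitz (Section~\ref{sec:remarks}).

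Our proof combines two known ideas. El Abdalaoui, Kasjan and Lema\'nczyk \cite[Section 6]{AKL} repeat each value of $\mu$ along a very sparse progression and bound the resulting errors by a union bound. Their Toeplitz sequence correlates with $\mu$ at linear times and has positive entropy. Fr\k{a}czek, Kanigowski and Lema\'nczyk \cite{FKL} constructed regular Toeplitz sequences with divergent averages along primes and along squares. In their method, as adapted by Kasprzak \cite[Section 3]{Kas}, the unfilled positions are confined to power residues modulo a product of large primes. What we add is the formula \eqref{eq:def}, which does both things at once. It needs no inductive construction and no lower bound on the number of unfilled positions.

\section{Preliminaries}

\subsection{Symbolic dynamics}

Let $\sigma$ be the left shift on $\{-1,0,1\}^{\mathbb Z}$, and let $X_{\mathbf b}$ be the orbit closure of a sequence $\mathbf b=(b_m)_{m\in\mathbb Z}$. If $c_{\mathbf b}(\ell)$ is the number of different words of length $\ell$ in $\mathbf b$, the \emph{entropy} of $(X_{\mathbf b},\sigma)$ is
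\[
h(X_{\mathbf b},\sigma)=\lim_{\ell\to\infty}\frac{\log c_{\mathbf b}(\ell)}{\ell}.
\]

\subsection{Toeplitz systems}

The sequence $\mathbf b$ is \emph{Toeplitz} if for each $m\in\mathbb Z$ there is $Q\ge1$ such that $\mathbf b$ is constant on $m+Q\mathbb Z$. In that case $(X_{\mathbf b},\sigma)$ is minimal \cite{JK}. A Toeplitz sequence is \emph{regular} if for each $\eta>0$ there is $Q\ge 1$ such that it is constant on all but at most $\eta Q$ of the residue classes modulo $Q$.

\section{Construction of the counter-example}

\subsection{A counting lemma}

\begin{lem}\label{lem:count}
Let $p$ be a prime, and let $k\ge0$ and $N\ge1$ be integers. At most $10N/\sqrt p$ integers $n\in[1,N]$ satisfy both $n^2>k$ and $n^2\equiv\pm k\pmod p$.
\end{lem}

\begin{proof}
We may assume that some such $n$ exists. Then $p$ divides one of the numbers $n^2\pm k$, which both lie in $(0,2N^2)$. Hence $1<\sqrt2\,N/\sqrt p$. The solutions of $n^2\equiv\pm k$ form at most four classes modulo $p$, so their number in $[1,N]$ is at most $4(N/p+1)\le4(1+\sqrt2)N/\sqrt p<10N/\sqrt p$.
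\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\epsilon/3$ and fix distinct odd primes $p_0,p_1,\dots$ with $\sum_k10/\sqrt{p_k}\le\delta$. For $k\ge0$, let $a_k=\mu(n)$ if $k=n^2$ with $n\ge1$, and let $a_k=0$ otherwise. Let
\[
H_k=\{m\in\mathbb Z:\ m\text{ is a square modulo }p_k\text{ and }m\not\equiv\pm k\ (\mathrm{mod}\ p_k)\},
\]
where $0$ counts as a square. Define
\begin{equation}\label{eq:def}
b_m=a_{\kappa(m)},\qquad\text{where}\quad\kappa(m)=\min\{k\ge0:\ m\notin H_k\}.
\end{equation}
Since $m\notin H_{|m|}$, the minimum exists and $\kappa(m)\le|m|$.

Each $H_k$ is a union of residue classes modulo $p_k$. Therefore
\begin{equation}\label{eq:per}
\kappa(m)\le K\quad\Longrightarrow\quad\kappa\text{ and }\mathbf b\text{ are constant on }m+p_0\cdots p_K\mathbb Z .
\end{equation}
Taking $K=|m|$ shows that $\mathbf b$ is Toeplitz. It is regular and has zero entropy by Lemma~\ref{lem:entropy} below.

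Now suppose that $b_{n^2}\ne\mu(n)$, and put $k=\kappa(n^2)\le n^2$. As $a_{n^2}=\mu(n)$, we must have $k<n^2$. The integer $n^2$ is a square modulo $p_k$ but is not in $H_k$, so $n^2\equiv\pm k\pmod{p_k}$. Summing Lemma~\ref{lem:count} over $k$ gives, for every $N\ge1$,
\begin{equation}\label{eq:bad}
\#\{1\le n\le N:\ b_{n^2}\ne\mu(n)\}\le\sum_{k\ge0}\frac{10N}{\sqrt{p_k}}\le\delta N .
\end{equation}
The squarefree integers have density $6/\pi^2$, so
\[
\frac1N\sum_{n=1}^Nb_{n^2}\,\mu(n)\ \ge\ \frac1N\sum_{n=1}^N\mu(n)^2-2\delta\ \longrightarrow\ \frac6{\pi^2}-2\delta\ >\ \frac6{\pi^2}-\epsilon.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:entropy}
The Toeplitz sequence \eqref{eq:def} is regular, and $h(X_{\mathbf b},\sigma)=0$.
\end{lem}

\begin{proof}
Fix $K\ge0$, and put $Q=p_0\cdots p_K$ and $\eta=(2/3)^{K+1}$. There are $(p+1)/2\le2p/3$ squares modulo an odd prime $p$. By the Chinese remainder theorem, $H_0\cap\dots\cap H_K$ consists of at most $\eta Q$ classes modulo $Q$. On every other class we have $\kappa\le K$, so $\mathbf b$ is constant there by \eqref{eq:per}. As $\eta\to0$ when $K\to\infty$, this proves regularity.

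It also shows that a word $b_{i+1}\cdots b_{i+tQ}$ is determined by $i\bmod Q$ and by its letters in the at most $\eta tQ$ positions that belong to $H_0\cap\dots\cap H_K$. Thus $c_{\mathbf b}(tQ)\le Q\cdot3^{\eta tQ}$. Letting $t\to\infty$ gives $h(X_{\mathbf b},\sigma)\le\eta\log3$, and $K$ was arbitrary.
\end{proof}

\section{General case}\label{sec:general}

The proof of \eqref{eq:bad} uses nothing about $\mu$ except its range. So for every $u:\mathbb N\to\{-1,0,1\}$ and $\delta>0$, the formula \eqref{eq:def} with $u$ in place of $\mu$ gives a regular Toeplitz sequence $\mathbf b$ of zero entropy with
\begin{equation}\label{eq:general}
\#\{1\le n\le N:\ b_{n^2}\ne u(n)\}\le\delta N\qquad\text{for all }N\ge1 .
\end{equation}
This yields \cite[Theorem 4.1]{LS} for bounded weights.

\begin{thm}\label{thm:general}
Let $\omega:\mathbb N\to\mathbb C$ be bounded, with $\limsup_{N}\frac1N\sum_{n=1}^N|\omega(n)|>0$. There is a Toeplitz sequence $\mathbf b\in\{-1,0,1\}^{\mathbb Z}$ such that
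\begin{enumerate}
\item $(X_{\mathbf b},\sigma)$ is strictly ergodic and has zero entropy;
\item $(X_{\mathbf b},\sigma)$ satisfies the Sarnak conjecture;
\item $\displaystyle\limsup_{N\to\infty}\frac1N\Big|\sum_{n=1}^Nb_{n^2}\,\omega(n)\Big|>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $v\in\{\operatorname{Re}\omega,\operatorname{Im}\omega\}$ with $L=\limsup_N\frac1N\sum_{n=1}^N|v(n)|>0$. Apply \eqref{eq:general} with $u=\operatorname{sgn}v$ and $2\delta\|v\|_\infty<L$. Since $\mathbf b$ is real,
\[
\frac1N\Big|\sum_{n=1}^Nb_{n^2}\,\omega(n)\Big|\ge\frac1N\sum_{n=1}^Nb_{n^2}\,v(n)\ge\frac1N\sum_{n=1}^N|v(n)|-2\delta\|v\|_\infty ,
\]
which gives the third assertion. The first two hold because the system generated by any regular Toeplitz sequence is strictly ergodic with zero entropy \cite{JK} and satisfies the Sarnak conjecture \cite[Proposition 4]{AKL}.
\end{proof}

\section{Further remarks}\label{sec:remarks}

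The loss of $\epsilon$ in Theorem~\ref{main} cannot be avoided. Let $\mathbf b\in\{-1,0,1\}^{\mathbb Z}$ be Toeplitz, and choose $Q$ such that $\mathbf b$ is constant on $1+Q\mathbb Z$. Then $b_{n^2}=b_1$ whenever $n\equiv1\pmod Q$. It is classical that $\mu$ has mean zero on this progression, and that the squarefree integers in it have a density $\gamma>0$. Hence
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{n=1}^Nb_{n^2}\,\mu(n)\Big|\le\frac6{\pi^2}-\gamma .
\]

Boundedness of $\omega$ is not listed among the hypotheses of \cite[Theorem 4.1]{LS}, but it cannot simply be dropped. Put $\omega(t\,j!)=(-1)^tj!$ for $j\ge1$ and $2^j<t\le2^{j+1}$, and put $\omega=0$ elsewhere. Then $\sum_{n\le N}|\omega(n)|\ge N/2$ for $N=2^{j+1}j!$. If $\mathbf b$ is Toeplitz and $j$ is large, then $b_{n^2}=b_0$ for all multiples $n$ of $j!$. So the $j$th block contributes $0$ to $\sum_{n\le N}b_{n^2}\omega(n)$ if it is complete, and at most $|b_0|\,j!\le|b_0|\,2^{-j}N$ in absolute value otherwise. The averages therefore tend to $0$ for every Toeplitz sequence.

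\end{document}
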